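# Cup product lemmas and the Bochner–Hartogs dichotomy on arbitrary complete Kähler manifolds

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Throughout, $(X,\omega)$ is a connected complete Kähler manifold of dimension $n\ge2$, and $B_r$ is the ball of radius $r$ about a fixed point. Plurisubharmonic (psh) functions are not identically $-\infty$ and are **not** assumed continuous. We normalize $dd^c=i\partial\bar\partial$ and put $T_\theta=i\theta\wedge\bar\theta$. The space of $L^2$ holomorphic 1-forms is $\mathcal H(X)$, with $\|\theta\|^2=\int T_\theta\wedge\omega^{n-1}$. Its elements are closed [Ga].

### Previous results

These are the strongest earlier results I know of.

* Napier and Ramachandran [NR3, Theorem 0.1] proved that for *continuous* psh $\varphi$ there is a *larger* Kähler metric whose $L^2$ holomorphic 1-forms satisfy $\partial\varphi\wedge\theta=0$. They deduced that $H^1_c(X,\mathcal O)=0$ if $X$ has one end and such a $\varphi$ is strictly psh on a 2-dimensional analytic germ [NR3, Theorem 0.2].
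* Extending Gromov's cup product lemma [Gro], they proved that $\theta\wedge\theta'=0$ if $\theta\in\mathcal H(X)$ and $\theta'$ is closed, holomorphic and *bounded, with exact real part*. Under *bounded geometry*, two such independent forms come from a Riemann surface [NR1, Theorems 0.1 and 0.2].
* A one-ended $X$ with $H^1_c(X,\mathcal O)\ne0$ maps properly onto a Riemann surface in three cases [NR2, Corollary 0.2]: it has a continuous psh exhaustion; its Green function vanishes at infinity; or it is *hyperbolic* with bounded geometry *of order two*.
* X. Wang [W] proved Khovanskii–Teissier inequalities for *bounded* semipositive forms on complete Kähler manifolds of *finite volume*.

### New results

**Theorem A.** *Let $\theta\in\mathcal H(X)$ and let $\varphi$ be any psh function.*

*(a) Put $M(r)=\max(1,\sup_{B_r}\varphi)$. If $\int_1^\infty r\,dr/M(r)=\infty$, then $\partial\varphi\wedge\theta=0$.*

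*(b) If $\int dd^ce^\varphi\wedge T_\theta\wedge\omega^{n-2}<\infty$, then $\partial\varphi\wedge\theta=0$.*

*(c) For every $\theta'\in\mathcal H(X)$, with the convention $0\cdot\infty=0$,*
$$\int_X\omega^n\cdot\int_XT_\theta\wedge T_{\theta'}\wedge\omega^{n-2}\le2\|\theta\|^2\|\theta'\|^2 .$$
*In particular, if $X$ has infinite volume, then $\theta\wedge\theta'=0$ for all $\theta,\theta'\in\mathcal H(X)$.*

Part (a) needs neither continuity nor a change of metric, and it implies [NR3, Theorem 0.1]. It allows growth $r^2\log r$, and it fails for growth $r^2(\log r)^{1+\varepsilon}$ (see §3). Part (b) extends [NR3, Theorem 0.1] to every psh function, using the explicit, possibly singular, metric $\omega+dd^ce^\varphi$. Part (c) has no boundedness or exactness hypothesis.

A **finite-volume fibration** is a surjective holomorphic map $f:X\to S$ onto a noncompact Riemann surface such that almost all fibres are smooth, connected, and of the same finite volume.

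**Theorem B.** *Suppose that $X$ has infinite volume and $\mathcal H(X)\neq0$. Then either $\mathcal H(X)=\mathbb C\,\partial x$ for a real pluriharmonic function $x$, or there is a finite-volume fibration $f:X\to S$ with $\mathcal H(X)=f^*\mathcal H(S)$.*

We say $X$ has *bounded geometry of order zero* if every point is the centre of a holomorphic chart, defined on the unit ball, in which $C^{-1}\omega_{\rm euc}\le\omega\le C\omega_{\rm euc}$ with $C$ uniform.

**Theorem C.** *Suppose that $X$ has exactly one end and $H^1_c(X,\mathcal O)\ne0$. Assume one of the following:*

1. *$X$ has a nonconstant psh function;*
2. *$X$ is hyperbolic, that is, it has a positive Green function;*
3. *$X$ has bounded geometry of order zero.*

*Then there is a finite-volume fibration $f:X\to S$ such that every psh function on $X$ is the pullback of a subharmonic function on $S$. In case 3, or if $X$ has a psh exhaustion, $f$ is proper.*

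A pullback from a curve is never strictly psh on a 2-dimensional germ. So case 1 removes continuity from [NR3, Theorem 0.2] and weakens its strictness hypothesis to "$\varphi$ is nonconstant and is not pulled back by a finite-volume fibration".

A proper map onto a Riemann surface forces $H^1_c(X,\mathcal O)\neq0$ [NR2]. So case 3 gives the dichotomy of [NR2] without hyperbolicity or derivative bounds. In particular, it holds for every one-ended covering of a compact Kähler manifold. Properness is not claimed in cases 1 and 2 in general.

## 2. Standard tools

**(T1) Cutoffs and parabolicity** (see [Gri]). There are $\chi_r\in C_c^\infty(B_{2r},[0,1])$ with $\chi_r=1$ on $B_r$ and $|d\chi_r|\le C/r$.

Call an open set $U$ *parabolic in $X$* if, for each compact $Q\subset U$, there are $w\in C_c^\infty(X,[0,1])$ with $w=1$ on $Q$ and $\int_U|dw|^2$ arbitrarily small. A manifold is parabolic in itself exactly when it is not hyperbolic. A connected complete manifold of finite volume is parabolic, so its bounded subharmonic functions and its finite-energy harmonic functions are constant.

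**(T2) Psh functions.** They lie in $W^{1,1}_{loc}$, and in $W^{1,2}_{loc}$ if locally bounded. Two that agree almost everywhere are equal. Hence, if $\partial\varphi\wedge dz_1=0$ on a polydisc, $\varphi$ depends only on $z_1$. A nonconstant psh function satisfies $\max_Q\varphi<\sup_X\varphi$ for every compact $Q$.

**(T3) Regularization** [D1], [BK]. On a relatively compact open set, a locally bounded psh function is a decreasing limit of smooth functions $p_\nu$ with $dd^cp_\nu\ge-\varepsilon_\nu\omega$ and $\varepsilon_\nu\to0$.

**(T4) The Bochner–Kodaira–Nakano identity.** Let $p$ be smooth and real, and put $D'=e^p\partial e^{-p}$. For compactly supported $(k,0)$-forms $\xi$, in norms weighted by $e^{-p}$,
$$\|\bar\partial\xi\|^2=\|D'\xi\|^2+\|\Lambda\bar\partial\xi\|^2+\langle[dd^cp,\Lambda]\xi,\xi\rangle .$$
If $dd^cp$ has eigenvalues $\lambda_i$, then $[dd^cp,\Lambda]$ equals $-\sum\lambda_i$ on functions and has eigenvalues $-\sum_{i\ne j}\lambda_i$ on $(1,0)$-forms.

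**(T5)** [NR2, Theorem 3.3]. If $X$ is hyperbolic and one-ended and $\mathcal H(X)=0$, then $H^1_c(X,\mathcal O)=0$.

## 3. Proof of Theorem A(a) and (b)

This is a Liouville argument in the style of Karp [K], applied to the closed positive form $R=T_\theta\wedge\omega^{n-2}$.

The functions $\psi_0=\log(1+e^{\varphi/2})$ and $\psi=(1+\psi_0^2)^{1/2}$ are locally bounded and psh. The measure $\nu=dd^c\psi\wedge R$ satisfies
$$\nu\ge\psi^{-3}d\psi_0\wedge d^c\psi_0\wedge R.$$
It suffices to prove $\nu=0$, since then $\partial\psi_0\wedge\theta=0$ and hence $\partial\varphi\wedge\theta=0$.

Put
$$a_r=\int d\chi_r\wedge d^c\chi_r\wedge R\le\frac C{r^2}\int_{B_{2r}\setminus B_r}|\theta|^2,\qquad e_r=\int\chi_r^2\,d\psi\wedge d^c\psi\wedge R .$$
Stokes' theorem and Cauchy–Schwarz give $\nu(B_r)\le\int\chi_r^2\,d\nu\le2\sqrt{a_re_r}$.

In case (b), $e_r$ is bounded, because $d\psi\wedge d^c\psi\le de^{\varphi/2}\wedge d^ce^{\varphi/2}\le dd^ce^\varphi$. Since $a_r\to0$, we get $\nu=0$.

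In case (a), integrating $0\le\int\chi_r^2\psi\,d\nu$ by parts gives $e_r\le4(\sup_{B_{2r}}\psi)^2a_r$. Therefore
$$\nu(B_r)\,\frac{r^2}{M(2r)}\le C\int_{B_{2r}\setminus B_r}|\theta|^2 .$$
If $\nu\ne0$, summing over $r=2^k$ gives $\int_1^\infty r\,dr/M(r)<\infty$, contrary to the hypothesis. ∎

**Recovering [NR3, Theorem 0.1].** Let $\varphi$ be continuous, and put $\delta=\min(1,\frac12e^{-2\varphi-2})$. The Greene–Wu theorem [NR3, Theorem 3.1] gives a smooth $p$ with $\varphi\le p<\varphi+\delta$ and $dd^cp\ge-\delta\omega$. Then
$$\omega'=2\omega+dd^ce^{2p}\ge\omega+4\,de^p\wedge d^ce^p.$$
So $e^p$ is Lipschitz for $\omega'$, and (a) applies on $(X,\omega')$.

**Sharpness.** Give the plane a metric $dr^2+w(r)^2d\vartheta^2$ with $w=r^{-1}(\log r)^{-1-\varepsilon}$ for large $r$. It is complete and has finite area. The function $\varphi=\max(0,\int_1^rds/w)$ is subharmonic and $O(r^2(\log r)^{1+\varepsilon})$. On the product with an elliptic curve, the form $dz$ of that curve is $L^2$, but $\partial\varphi\wedge dz\ne0$.

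## 4. A Hodge index inequality

**Proposition 1.** *Let $T\ge0$ be a smooth closed $(1,1)$-form with $m=\int T\wedge\omega^{n-1}<\infty$. Put $a=\int T^2\wedge\omega^{n-2}$ and $V=\int\omega^n$. Then $aV\le m^2$. In particular, $a=0$ if $V=\infty$.*

Theorem A(c) follows by normalizing $\|\theta\|=\|\theta'\|=1$ and taking $T=T_\theta+T_{\theta'}$. As in [W], the proof bounds the oscillation of a trace by the norm of a primitive part. Here the trace need not be in $L^2$.

*Proof.* Put $\Omega=\omega+T$ and $\mu=\Omega^2\wedge\omega^{n-2}$. All $L^2$ norms in this proof use $\mu$. For real 2-forms define
$$q(A,B)=A\wedge B\wedge\omega^{n-2}/\mu,\qquad \operatorname{tr}A=q(A,\Omega).$$
Write $A=(\operatorname{tr}A)\Omega+A^\circ+A''$, where $A^\circ$ has type $(1,1)$ and $A''$ has type $(2,0)+(0,2)$. This decomposition is $q$-orthogonal.

By the pointwise Hodge–Riemann relations, $q$ has signature $(1,n^2-1)$ on real $(1,1)$-forms and is positive definite on the forms $A''$. Since $q(\Omega,\Omega)=1$, both $|A^\circ|^2=-q(A^\circ,A^\circ)$ and $|A''|^2=q(A'',A'')$ are positive definite.

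Write $T=\rho\,\Omega+P$ with $P=T^\circ$. Then $0\le\rho\le1$ and $\omega=(1-\rho)\Omega-P$, so
$$m=\int\rho(1-\rho)\,\mu+\|P\|^2. \tag{1}$$
For a compactly supported real 1-form $\xi$, Stokes' theorem gives $\int q(d\xi,d\xi)\mu=0$ and $\int q(T,d\xi)\mu=0$. Hence
$$\Big|\int\rho\operatorname{tr}(d\xi)\,\mu\Big|\le\|P\|\,\|(d\xi)^\circ\|=\|P\|\big(\|\operatorname{tr}d\xi\|^2+\|(d\xi)''\|^2\big)^{1/2}. \tag{2}$$

The operator $Lv=\operatorname{tr}dd^cv$ is elliptic and symmetric with respect to $\mu$. Taking $\xi=d^cv$ gives $|\int\rho\,Lv\,\mu|\le\|P\|\|Lv\|$ for $v\in C_c^\infty$. By Riesz representation there is $\rho_0$ with $\|\rho_0\|\le\|P\|$ such that $h=\rho-\rho_0$ satisfies $Lh=0$. In particular $h$ is smooth.

We claim that $h$ is constant. Put $\Gamma(v,w)=\operatorname{tr}(dv\wedge d^cw)$. Then
$$\Gamma(v,v)\le C|dv|_\omega^2,\qquad |dv|^2_\omega\,\omega^n\le C\,\Gamma(v,v)\,\mu .$$
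Let $\xi=\chi_r^2d^ch$ and $E=\int\chi_r^2\Gamma(h,h)\mu$. We have
$$\operatorname{tr}d\xi=2\chi_r\Gamma(\chi_r,h),\qquad |(d\xi)''|^2\mu\le C\chi_r^2|d\chi_r|_\omega^2|dh|_\omega^2\,\omega^n.$$
Thus $\|\operatorname{tr}d\xi\|^2+\|(d\xi)''\|^2\le CE/r^2$. By Stokes' theorem and (2),
$$E=-\int(\rho-\rho_0)\operatorname{tr}(d\xi)\,\mu\le C\|P\|\sqrt E/r .$$
Letting $r\to\infty$ shows that $h$ is a constant $c$.

So $\|\rho-c\|\le\|P\|$. Now
$$\rho(1-\rho)+(\rho-c)^2=(1-c)^2\rho+c^2(1-\rho),$$
while $\int\rho\,\mu=a+m$ and $\int(1-\rho)\mu=V+m$. Therefore (1) gives
$$(1-c)^2a+c^2V\le2c(1-c)m .$$
If $c=0$, then $a=0$. Otherwise $0<c<1$, both $a$ and $V$ are finite, and the AM–GM inequality gives $\sqrt{aV}\le m$. ∎

## 5. Global potentials

Following Mok–Siu–Yau [MSY], we solve $dd^cu=T$ by solving its trace. No curvature condition is needed here.

**Proposition 2.** *Let $X$ have infinite volume. Let $T\ge0$ be a nonzero smooth closed $(1,1)$-form with $T\wedge T=0$ and $\int T\wedge\omega^{n-1}<\infty$. Then there is a smooth real function $u$ such that*

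* *$dd^cu=T$ and $\partial u\wedge T=0$;*
* *$\{u<a\}$ is parabolic in $X$ for every $a<\sup u$.*

*Proof.* We use the metric $\Omega=\omega+T$, which is complete and has infinite volume. Put $\Delta=\operatorname{tr}_\Omega dd^c$ and $\rho=\operatorname{tr}_\Omega T$. Since $T$ has rank at most one, $|T|=\rho\le1$. Since $T\wedge\Omega^{n-1}=T\wedge\omega^{n-1}$, we have $\rho\in L^1$.

By [S], $\Delta$ is essentially self-adjoint on $C_c^\infty$, and for $\lambda>0$ the operator $\lambda(\lambda-\Delta)^{-1}$ is a positivity-preserving contraction on every $L^p$. Put
$$u_\lambda=-(\lambda-\Delta)^{-1}\rho\le0,\qquad\sigma_\lambda=-\lambda u_\lambda .$$
Then $\Delta u_\lambda=\rho-\sigma_\lambda$, so $|\Delta u_\lambda|\le1$ and $\|\Delta u_\lambda\|_1\le2\|\rho\|_1$. Harmonic $L^2$ functions are constant, and hence zero. By the spectral theorem, $\|\sigma_\lambda\|_2\to0$ as $\lambda\to0$.

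Let $v\in C_c^\infty$. By Stokes' theorem, $\int(T-dd^cv)^2\wedge\Omega^{n-2}=0$. Equivalently,
$$\|T-dd^cv\|_2=\|\rho-\Delta v\|_2 .$$
Likewise $\|dd^cv\|_2=\|\Delta v\|_2$. For smooth $G$ with $G(0)=0$ and $G'$ bounded, we also have
$$\int G'(v)|\partial v|^2=-\int G(v)\Delta v,$$
$$\int G'(v)\,dv\wedge d^cv\wedge T\wedge\Omega^{n-2}=\int G(v)\,(T-dd^cv)\wedge T\wedge\Omega^{n-2}.$$
All these identities extend by density to the domain of $\Delta$. In particular, $dd^cu_\lambda\to T$ in $L^2$.

Let $c_\lambda$ be any constants and put $v_\lambda=u_\lambda-c_\lambda$. For smooth bounded integrable $g\ge0$, take $G(s)=\int_0^sg(y-c_\lambda)\,dy$. This gives
$$\int g(v_\lambda)|\partial v_\lambda|^2\le2\|g\|_1\|\rho\|_1,\qquad \int g(v_\lambda)\,dv_\lambda\wedge d^cv_\lambda\wedge T\wedge\Omega^{n-2}\to0. \tag{3}$$

*Convergence.* Put $\Phi(s)=\int_0^s(1+y^2)^{-1/3}dy$. Choose $c_\lambda$ so that $\Phi(v_\lambda)$ has mean zero on a fixed small ball. By (3) with $g=\Phi'^2$ and the Poincaré inequality, $\Phi(v_\lambda)$ is bounded in $L^2_{loc}$. So $v_\lambda$ is bounded in $L^{2/3}_{loc}$.

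Since $|\Delta v_\lambda|\le1$, the local maximum estimate, which is valid for every positive exponent [GT, Theorem 9.20], bounds $v_\lambda$ locally uniformly. By elliptic estimates, $v_\lambda$ converges in $C^1_{loc}$ along a sequence $\lambda\to0$. The limit $u$ satisfies $dd^cu=T$, so it is smooth. By (3), $du\wedge d^cu\wedge T\wedge\Omega^{n-2}=0$, that is, $\partial u\wedge T=0$.

*Parabolicity.* Let $U=\{u<a\}$ and $a<a'<\sup u$. Choose a smooth $\kappa:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,a]$ and to $0$ on $[a',\infty)$. Since $-c_\lambda\ge v_\lambda$, we eventually have $-c_\lambda>a'$. Then $w_\lambda=\kappa(v_\lambda)$ satisfies $w_\lambda\le C|u_\lambda|$, so it lies in $L^2$.

By (3), $dw_\lambda$ is bounded in $L^2$. On each compact subset of $U$, eventually $w_\lambda=1$. Hence $dw_\lambda\to0$ weakly in $L^2(U)$. By Mazur's lemma, some convex combination $w$ equals $1$ on a given compact subset of $U$ and has arbitrarily small energy on $U$. The same holds for $\chi_rw$ with $r$ large. Finally, energy for $\omega$ is at most energy for $\Omega$, since $\omega^{n-1}\le\Omega^{n-1}$. ∎

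## 6. Hodge decomposition with discontinuous weights

A *weight* is a psh function $\psi\ge0$ that vanishes on a nonempty open set. Write $\|\alpha\|_\psi^2=\int|\alpha|^2e^\psi$. The next lemma adapts the Bochner argument of Demailly [D2].

**Lemma 3.** *Let $\psi$ be a weight, and let $\alpha$ be a $\bar\partial$-closed $(0,1)$-form with $\|\alpha\|_\psi<\infty$. Let $\gamma$ be its projection to $(\bar\partial C_c^\infty)^\perp$ in $L^2(e^\psi)$, and put $\theta=\theta_\psi(\alpha)=e^\psi\bar\gamma$. Then $\theta$ is closed and holomorphic, and $\partial\psi\wedge\theta=0$. Moreover, there is $\beta\in W^{1,2}_{loc}$ with $d\beta\in L^2$ such that*
$$\alpha=\bar\partial\beta+e^{-\psi}\bar\theta,\qquad\int\langle\alpha,\bar\theta\rangle=\int|\theta|^2e^{-\psi}<\infty. \tag{4}$$

*Proof.* We have $\alpha-\gamma=\lim\bar\partial\beta_k$ in $L^2$, with $\beta_k\in C_c^\infty$. Compactly supported functions satisfy $\|\partial b\|_2=\|\bar\partial b\|_2$, so $d\beta_k$ converges in $L^2$. After subtracting constants, $\beta_k$ converges locally to the required $\beta$. The second identity in (4) is orthogonality.

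To prove holomorphy, fix $r$ and put $D=B_{2r}$. Take $p_\nu\downarrow\psi$ near $\overline D$ as in (T3). Let $E_r$ be the closure of $\bar\partial C_c^\infty(D)$ in $L^2(D)$. Let $\gamma_{r\nu}$ and $\gamma_r$ be the projections of $\alpha|_D$ to $E_r^\perp$ for the measures weighted by $e^{p_\nu}$ and $e^\psi$ respectively.

The $\gamma_{r\nu}$ are bounded in $L^2(D)$. Any weak limit lies in $\alpha+E_r$ and, by dominated convergence, is $e^\psi$-orthogonal to $E_r$. So $\gamma_{r\nu}\to\gamma_r$ weakly.

By ellipticity, $\theta_{r\nu}=e^{p_\nu}\bar\gamma_{r\nu}$ is smooth. It satisfies $\partial(e^{-p_\nu}\theta_{r\nu})=0$ and $\Lambda\bar\partial\theta_{r\nu}=0$. Applying (T4) to $\chi_r\theta_{r\nu}$ gives
$$\int_{B_r}|\bar\partial\theta_{r\nu}|^2e^{-p_\nu}\le C(r^{-2}+\varepsilon_\nu)\int_D|\alpha|^2e^{p_\nu}.$$
Fix an open set $Q\Subset X$ and take $r$ large. Since $\max_{\overline Q}p_\nu\downarrow\max_{\overline Q}\psi$, weak lower semicontinuity gives
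$$\int_Q|\bar\partial(e^\psi\bar\gamma_r)|^2\le C_Q\,r^{-2}\|\alpha\|_\psi^2 .$$
The spaces $E_r$ increase and their union contains $\bar\partial C_c^\infty(X)$. So $\gamma_r\to\gamma$ in $L^2(Q)$ as $r\to\infty$, and therefore $\bar\partial\theta=0$.

Finally, $\bar\partial\gamma=0$ means $d\theta=\partial\psi\wedge\theta$. The holomorphic form $d\theta$ thus vanishes on an open set where $\psi=0$, and hence everywhere. ∎

**Lemma 4.** *Let $K$ be compact with $X\setminus K$ connected, and let $\psi\not\equiv0$ be a weight vanishing near $K$. Let $\alpha$ be a smooth $\bar\partial$-closed $(0,1)$-form supported in $K$. If $\theta_{j\psi}(\alpha)=0$ for all integers $j\ge1$, then $\alpha=\bar\partial b$ for a smooth $b$ supported in $K$.*

*Proof.* Let $\beta\in C_c^\infty$. Apply (T4) to $\beta$ with $p=-p_\nu$, where $p_\nu\downarrow j\psi$. This gives $\|D'\beta\|^2\le\|\bar\partial\beta\|^2+n\varepsilon_\nu\|\beta\|^2$. Kato's inequality and passage to the limit yield
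$$\int\big|d(|\beta|e^{j\psi/2})\big|^2\le2\|\bar\partial\beta\|^2_{j\psi}. \tag{5}$$

By hypothesis there are $\beta_j\in C_c^\infty$ with $\|\bar\partial\beta_j-\alpha\|_{j\psi}\to0$. As in Lemma 3, there are constants $c_j$ such that $\beta_j-c_j$ converges in $L^2_{loc}$ to a function $\beta$ with $\bar\partial\beta=\alpha$.

Since $\|\alpha\|_{j\psi}$ is independent of $j$, (5) shows that the functions $|\beta_j|e^{j\psi/2}$ have bounded energy. Their $L^2$ norms are $O(1+|c_j|)$ on a small ball where $\psi=0$. By the Poincaré inequality, the same holds on every compact set.

Choose a relatively compact set $A$ of positive measure on which $\psi\ge\delta>0$. Then
$$\|\beta_j\|_{L^2(A)}\le Ce^{-j\delta/2}(1+|c_j|).$$
Since $\beta_j-c_j$ is bounded in $L^2(A)$, the $c_j$ are bounded. For a limit point $c$, the function $b=\beta+c$ vanishes almost everywhere on $A\subset X\setminus K$. It is smooth, and holomorphic on the connected set $X\setminus K$. So it vanishes there. ∎

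## 7. Constructing the fibration

Without bounded geometry, leaves need not be compact, so ordinary Stein factorization is unavailable. Step 2 below replaces it.

**Proposition 5.** *Let $\psi\ge0$ be a nonconstant psh function. Let $\theta\ne0$ be a closed holomorphic 1-form with $\partial\psi\wedge\theta=0$ and $\int|\theta|^2e^{-\psi}<\infty$. Suppose that $dF\wedge\theta=0$ for a nonconstant meromorphic function $F$.*

*Then there is a finite-volume fibration $f:X\to S$ with $df\wedge\theta=0$. Every psh function $\varphi$ with $\partial\varphi\wedge df=0$ is the pullback of a subharmonic function. Every closed holomorphic 1-form $\theta'$ with $\theta'\wedge df=0$ is the pullback of a holomorphic 1-form.*

*Proof.* **Step 1: almost every leaf has finite volume** (compare [NR1, Lemma 1.1]).

First, $F$ has no indeterminacy point $p$. Otherwise write $F=a/b$ with $a,b$ coprime, and $\theta=dz$, near $p$. For all but countably many $c$, the function $z$ is constant on the germ $\{a=cb\}$. Then $\{z=z(p)\}$ contains infinitely many distinct hypersurface germs at $p$, which is impossible. So $F:X\to\mathbb P^1$ is holomorphic.

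Put $X_0=\{dF\ne0\}$. A *leaf* is a connected component of a fibre of $F|_{X_0}$. A *flow box* is a coordinate polydisc with first coordinate $F$, and its slices $\{F=t\}$ are *plaques*.

Over $\mathbb C$, write $\theta=q\,dF$ on $X_0$. Both $q$ and $\psi$ are constant on leaves, and $q$ vanishes on only countably many leaves. By the coarea formula,
$$\int_{\mathbb C}\ \sum_{L\subset F^{-1}(t)}|q(L)|^2e^{-\psi(L)}\operatorname{vol}(L)\,dA(t)<\infty .$$
So, for almost every $t$, all leaves over $t$ are closed submanifolds of $X$ of finite volume.

**Step 2: a zero–one law.** A *transversal* is a holomorphic section $s:D\to X_0$ of $F$ over a disc, with relatively compact image. For two transversals over $D$, put
$$W(s,s')=\{t\in D:\ s(t)\text{ and }s'(t)\text{ lie on the same leaf}\}.$$
Covering leafwise paths by flow boxes shows that $W(s,s')$ is open. It also shows that the union of the leaves meeting $s(D)$ is open.

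*Claim: $W=W(s,s')$ is empty or has full measure in $D$.*

Suppose not. We may assume $D\Subset\mathbb C$. Choose a small closed disc $D_1\subset D$ with $W\not\subset D_1$ such that $D_1\setminus W$ has positive area. Choose a Borel set $E\subset D_1\setminus W$ of positive area such that the leaves through $s(E)$ have uniformly bounded volume. Let $A$ be the union of these leaves, and put
$$\alpha=1_A\,d\bar F .$$
In each flow box, $1_A$ depends only on $F$, so $\bar\partial\alpha=0$ on $X_0$. Since $\alpha$ is locally bounded, this equation extends across the analytic set $X\setminus X_0$.

For the rest of this step use the complete Kähler metric $\omega+F^*\omega_{FS}$. It induces the same metric on leaves and makes $F$ Lipschitz. Choose $b$ with $\sup_{s(D)\cup s'(D)}\psi<b<\sup\psi$, and put $\psi_1=(\psi-b)^+$. This weight vanishes on $A$ and near both transversals. By the coarea formula, $\|\alpha\|_{\psi_1}<\infty$. Lemma 3 gives
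$$\alpha=\bar\partial h+e^{-\psi_1}\bar\theta_1,\qquad dh\in L^2,\qquad\partial\psi_1\wedge\theta_1=0 .$$
The form $\partial\psi_1$ is proportional to $dF$ and is nonzero on a set of positive measure. Hence $\theta_1\wedge dF=0$. As $\theta_1$ is closed, $\theta_1=q_1dF$ with $q_1$ constant on leaves.

Since $\bar\partial h$ is locally bounded, $h$ is continuous. Since $\bar\partial h\wedge d\bar F=0$, it is holomorphic on leaves. Because $F$ is Lipschitz, the coarea formula shows that $h$ has finite energy on almost every leaf. By (T1) it is constant on almost every leaf. By continuity it is constant on every plaque, and hence on every leaf.

Thus $k=h\circ s-h\circ s'$ vanishes on $W$. Also $q_1\circ s=q_1\circ s'$ on $W$, and hence on $D$. Finally, $s'(D)$ misses $A$, because $E\cap W=\emptyset$. It follows that
$$\partial k/\partial\bar t=1_E .$$
So $k$ is holomorphic on the connected set $D\setminus D_1$ and vanishes on its nonempty open subset $W\setminus D_1$. Hence $k$ has compact support in $D$, and $\operatorname{area}(E)=\int_D\partial k/\partial\bar t=0$. This contradiction proves the claim.

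**Step 3: the surface $S$.** For $x,x'\in X_0$, write $x\sim x'$ if $F(x)=F(x')$ and $W(s,s')\ne\emptyset$ for transversals $s,s'$ through $x,x'$ over a common disc. By the claim, this is independent of the choices and is an equivalence relation.

Let $f:X_0\to S_0=X_0/\!\sim$ be the quotient map, and let $\pi:S_0\to\mathbb P^1$ be induced by $F$. Two maps $f\circ s$ and $f\circ s'$ over the same disc either coincide or have disjoint images. Used as charts, these maps make $S_0$ a connected Hausdorff Riemann surface. The map $\pi$ is locally biholomorphic, and $f$ is a holomorphic submersion.

Countably many flow boxes cover $X_0$. So the claim also shows that, for almost every $t$, each equivalence class over $t$ is a single leaf.

Now let $p\in X\setminus X_0$, and choose a coordinate on $\mathbb P^1$ with $F(p)=0$. There is a holomorphic disc $c$ with $c(0)=p$ and $F(c(\zeta))=\zeta^m$. Its image under $F$ is a disc $D$. The set $Z=\{f(c(\zeta)):\zeta\ne0\}$ is connected, open and closed in $\pi^{-1}(D\setminus0)$, and proper over $D\setminus0$. So it is a finite covering of $D\setminus0$, and hence a punctured disc.

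For a small connected neighbourhood $N$ of $p$, the connected set $(N\cap X_0)\setminus F^{-1}(0)$ is mapped by $f$ into $Z$. Add to $S_0$ the missing centres of all these punctured discs, identifying the centres of nested ones. Distinct points over the same value have disjoint punctured neighbourhoods, so the result is a Hausdorff Riemann surface $S$, and $S\setminus S_0$ is discrete.

The map $f$ extends continuously, hence holomorphically, to a surjection $X\to S$. Almost every fibre is smooth, connected and of finite volume.

**Step 4: descent.** Let $\varphi$ and $\theta'$ be as in the statement. If $f\circ s=f\circ s'$, the subharmonic functions $\varphi\circ s$ and $\varphi\circ s'$ agree almost everywhere, and hence everywhere. Likewise $s^*\theta'=s'^*\theta'$. So both objects descend to $S_0$.

Pull back by the finite maps $f\circ c$ of Step 3. This shows that, near each point of $S\setminus S_0$, the descended function is bounded above and the descended form is $L^2$. These singularities are therefore removable, and the pullback identities hold on all of $X$ by (T2).

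In particular, $\theta=f^*\tau$ for a holomorphic 1-form $\tau$, and $\psi$ descends to a nonconstant subharmonic function. So $S$ is noncompact.

**Step 5: constancy of the volume.** Put $v(t)=\int_{f^{-1}(t)}\omega^{n-1}$. Let $D\Subset D'\Subset\{\tau\ne0\}$ be small coordinate discs, and put $U=f^{-1}(D)$. Since $\psi$ is bounded on $f^{-1}(D')$, the form $f^*dt$ is $L^2$ there. Equivalently, $v\in L^1(D')$.

We show that $U$ is parabolic in $X$. If $X$ has finite volume, this is (T1). Otherwise apply Proposition 2 to $T=f^*(\eta\,i\,dt\wedge d\bar t)$, where $\eta\in C_c^\infty(D')$ is nonnegative and positive on $D$. The potential $u$ is constant on almost every fibre over $D$. Since $f$ is open and surjective, these fibres are dense in $U$, and they all meet one compact set $Q$. So $u\le\max_Qu<\sup u$ on $U$, and $U$ is parabolic in $X$.

For a smooth 1-form $\zeta$ compactly supported in $D$, and $w\in C_c^\infty(X)$,
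$$\int w\,f^*d\zeta\wedge\omega^{n-1}=-\int dw\wedge f^*\zeta\wedge\omega^{n-1}.$$
Let $w\to1$ boundedly on $U$ with $\int_U|dw|^2\to0$. We obtain $\int v\,d\zeta=0$. Thus $v$ is almost everywhere constant on $D$, and therefore on the connected set $\{\tau\ne0\}$. ∎

## 8. Proof of Theorem B

Let $0\ne\theta\in\mathcal H(X)$. Proposition 2 gives $u$ with $dd^cu=T_\theta$ and $\partial u\wedge\theta=0$.

Locally, write $\theta=dz$ and $u=|z|^2+k+\bar k$, with $z$ and $k$ holomorphic functions. Then $dk\wedge dz=0$. So $dk=k_1dz$ and $dk_1=F\,dz$, with $k_1$ and $F$ meromorphic. On $\{\theta\neq0\}$ we have $\partial u=a\theta$, where $a=\bar z+k_1$, and
$$da=\bar\theta+F\theta .$$
Hence $F$ is a globally defined meromorphic function with $dF\wedge\theta=0$.

Suppose that $F$ is a constant $\kappa$. Then $a$ extends smoothly to $X$, and there are two cases.

* If $|\kappa|\ne1$, then $d(\bar a-\bar\kappa a)=(1-|\kappa|^2)\theta$. So $\theta$ has a holomorphic primitive.
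* If $\kappa=\lambda^2$ with $|\lambda|=1$, then $x=\operatorname{Re}(\bar\lambda a)$ is pluriharmonic and $\partial x=\lambda\theta$. Either $\mathcal H(X)=\mathbb C\,\partial x$, or there is $\theta'\in\mathcal H(X)$ independent of $\theta$. In the latter case $\theta'/\theta$ is a nonconstant meromorphic function, by Theorem A(c). Its differential is proportional to $\theta$, because both forms are closed.

So, unless $\mathcal H(X)=\mathbb C\,\partial x$, some nonconstant meromorphic function has differential proportional to $\theta$. Proposition 5, with $\psi=e^u$, gives $f:X\to S$. By Theorem A(c) and descent, every element of $\mathcal H(X)$ is a pullback. Since almost all fibres have the same finite volume, $f^*\tau$ is $L^2$ exactly when $\tau$ is. ∎

The exceptional case occurs in Cousin's classical example. Let $\Gamma$ be a lattice in $\{\operatorname{Re}z_1=0\}\subset\mathbb C^2$ with dense projection to the $\operatorname{Im}z_1$-axis. Put $x=\operatorname{Re}z_1$ and
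$$X=\{|x|<1\}/\Gamma,\qquad\omega=(1-x^2)^{-2}T_{dz_1}+T_{dz_2}.$$
This metric is complete and has infinite volume. The form $dz_1$ is $L^2$, and its leaves are not closed.

## 9. Proof of Theorem C

Fix a smooth form $\alpha$ representing a nonzero class in $H^1_c(X,\mathcal O)$. Since $X$ has one end, there is a compact $K\supset\operatorname{supp}\alpha$ with $X\setminus K$ connected. There is also a connected open set $Y$ with $K\subset Y\Subset X$ and $Y\setminus K$ connected [NR3, Lemma 1.1(a)].

### Case 1

Let $\varphi$ be a nonconstant psh function. Choose $b$ with $\max_{\overline Y}\varphi<b<\sup\varphi$, and put $\psi=(\varphi-b)^+$.

Let $\mathcal W$ be the span of the forms $\theta_{j\psi}(\alpha')$, where $j\ge1$ and $\alpha'$ ranges over the smooth $\bar\partial$-closed $(0,1)$-forms supported in $K$. Its elements are closed and holomorphic. They are pointwise proportional, because each has zero wedge product with $\partial\psi$, which is nonzero on a set of positive measure. By Lemma 4, $\theta=\theta_{j\psi}(\alpha)\ne0$ for some $j$.

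**We claim that $\dim\mathcal W\ge2$.** Suppose instead that $\mathcal W=\mathbb C\theta$, and put $\ell(\alpha')=\int\langle\alpha',\bar\theta\rangle$. By (4), $\ell(\alpha)\neq0$. If $\ell(\alpha')=0$, then (4) shows that every $\theta_{i\psi}(\alpha')$ vanishes. By Lemma 4, such an $\alpha'$ has a $\bar\partial$-primitive supported in $K$.

Next, $\theta_{(j+1)\psi}(\alpha)\ne\theta$. Otherwise (4) would give $\int|\theta|^2e^{-j\psi}=\int|\theta|^2e^{-(j+1)\psi}$, which is false. Subtract the two decompositions (4) of $\alpha$ on $Y$, where $\psi=0$. We find that $\bar\theta$ is $\bar\partial$-exact on $Y$. Hence $\alpha=\bar\partial g$ for some $g\in C^\infty(Y)$.

For $k=2,3$, the form $\alpha_k=\bar\partial(g^k)=kg^{k-1}\alpha$ is supported in $K$. Choose $c_k$ with $\ell(\alpha_k-c_k\alpha)=0$. Then $\alpha_k-c_k\alpha$ has a primitive supported in $K$. So there are $G_k\in\mathcal O(Y)$ with
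$$g^2=c_2g+G_2,\qquad g^3=c_3g+G_3\qquad\text{on }Y\setminus K .$$

If $G_2$ is constant, then $g$ is constant on the connected set $Y\setminus K$. Otherwise these equations show that $g$ agrees on $Y\setminus K$ with the meromorphic function
$$G=\frac{G_3-c_2G_2}{G_2+c_2^2-c_3}.$$
By the identity theorem, $G^2-c_2G=G_2$ on $Y$. So $G$ is locally bounded, and hence holomorphic. (A related algebraic device appears in [F].)

In either case $g|_{Y\setminus K}$ extends to some $G\in\mathcal O(Y)$. Then $g-G$ is a $\bar\partial$-primitive of $\alpha$ supported in $K$. This contradiction proves the claim.

The ratio $F$ of two independent elements of $\mathcal W$ is nonconstant and satisfies $dF\wedge\theta=0$. Proposition 5, applied with $j\psi$, gives a finite-volume fibration $f:X\to S$.

**Every psh function $\varphi'$ descends.** Choose a smooth strictly subharmonic function $\sigma$ on the open Riemann surface $S$. Put
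$$\Phi=e^{\varphi'}+\sigma\circ f,\qquad\Psi=(\Phi-b')^+,\qquad\max_K\Phi<b'<\sup\Phi .$$
Lemmas 3 and 4 give a closed holomorphic form $\theta'\ne0$ with $\partial\Psi\wedge\theta'=0$. By (T2), $\Psi$ is constant on the plaques of $\theta'$.

On a plaque where $\Psi>0$, the psh functions $e^{\varphi'}$ and $\sigma\circ f$ have constant sum. So $\sigma\circ f$ is pluriharmonic there, which forces $f$ to be constant there. Thus $\theta'\wedge df=0$ on a set of positive measure, and hence everywhere.

It follows that $\Psi$ is constant on almost every fibre of $f$. So $e^{\varphi'}$ is bounded on almost every fibre, and by (T1) it is constant there. Hence $\partial\varphi'\wedge df=0$, and $\varphi'$ descends by Proposition 5.

In particular, a psh exhaustion is bounded above on the preimage of each compact subset of $S$. If one exists, $f$ is therefore proper.

### Case 2

By (T1), $X$ has infinite volume. By (T5), there is a nonzero $\theta\in\mathcal H(X)$. Proposition 2, applied to $T_\theta$, gives a nonconstant psh function. So Case 1 applies.

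### Case 3

Here $X$ has infinite volume. Lelong's lower volume bound, applied in disjoint uniform charts along a hypersurface, gives the following fact.

$(*)$ For each $A$ there is $R$ with this property. If $L$ is a connected complex hypersurface through $x$, and $L\cap B(x,2R)$ is closed in $B(x,2R)$ and has volume at most $A$, then $L\subset B(x,R)$.

**There is a nonconstant psh function.** If $\mathcal H(X)\ne0$, use Proposition 2. Otherwise $X$ is parabolic by (T5), and Lemma 3 with $\psi=0$ gives $\alpha=\bar\partial\beta$ with $d\beta\in L^2$. On $X\setminus K$ the function $\beta$ is holomorphic. It is nonconstant there because $[\alpha]\ne0$.

Choose a smooth $\chi\ge0$ that vanishes near $K$ and equals $1$ outside a compact set. By the coarea formula,
$$v(t)=\int_{\beta^{-1}(t)\setminus K}\chi\,\omega^{n-1}$$
belongs to $L^1(\mathbb C)$. For $\eta\in C_c^\infty(\mathbb C)$ we have $d(\eta\circ\beta)\in L^2$. So Stokes' theorem with parabolic cutoffs gives
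$$\int_{\mathbb C}v\,dd^c\eta=\int_X\chi\,dd^c(\eta\circ\beta)\wedge\omega^{n-1}=\int_X(\eta\circ\beta)\,dd^c\chi\wedge\omega^{n-1}.$$
Thus $v-P$ is harmonic as a distribution, where
$$P(t)=\frac1\pi\int_X\log|\beta-t|\;dd^c\chi\wedge\omega^{n-1}.$$

The function $P$ is locally bounded, because $\log|\beta-t|$ stays bounded in $L^1_{loc}(X\setminus K)$ for bounded $t$. It tends to $0$ at infinity, because $\int dd^c\chi\wedge\omega^{n-1}=0$. A harmonic function in $L^1+L^\infty$ is bounded, by the mean value property. So $v\le A$ almost everywhere, for some constant $A$.

Since $\beta$ is open on $X\setminus K$, there are points $x$ arbitrarily far from $K$ for which $t=\beta(x)$ is a regular value with $v(t)\le A$. By $(*)$, the component of $\beta^{-1}(t)\setminus K$ through a sufficiently distant such $x$ is compact. So $\beta$ maps a neighbourhood of this component properly onto a disc.

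Pull back a nonzero nonnegative compactly supported area form from that disc, and extend it by zero. The result satisfies the hypotheses of Proposition 2, which gives a nonconstant psh function.

**The fibration is proper.** Case 1 now gives $f:X\to S$. By $(*)$, almost all fibres have uniformly bounded diameter. Let $D\Subset S$ be open. Since $f$ is open and surjective, those fibres that lie over $D$ all meet one compact set and are dense in $f^{-1}(D)$. So $f^{-1}(D)$ is bounded, and $f$ is proper by completeness. ∎

## References

[BK] Z. Błocki, S. Kołodziej, *On regularization of plurisubharmonic functions on manifolds*, Proc. Amer. Math. Soc. 135 (2007), 2089–2093.

[D1] J.-P. Demailly, *Regularization of closed positive currents and intersection theory*, J. Algebraic Geom. 1 (1992), 361–409.

[D2] J.-P. Demailly, *On the Frobenius integrability of certain holomorphic p-forms*, in Complex Geometry (Göttingen, 2000), Springer, 2002.

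[F] S. Feklistov, *Holomorphic extension in holomorphic fiber bundles with (1,0)-compactifiable fiber*, arXiv:2212.00114.

[Ga] M. Gaffney, *A special Stokes's theorem for complete Riemannian manifolds*, Ann. of Math. 60 (1954).

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[Gri] A. Grigor'yan, *Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds*, Bull. Amer. Math. Soc. 36 (1999).

[Gro] M. Gromov, *Kähler hyperbolicity and $L_2$-Hodge theory*, J. Differential Geom. 33 (1991).

[K] L. Karp, *Subharmonic functions on real and complex manifolds*, Math. Z. 179 (1982).

[MSY] N. Mok, Y.-T. Siu, S.-T. Yau, *The Poincaré–Lelong equation on complete Kähler manifolds*, Compositio Math. 44 (1981).

[NR1] T. Napier, M. Ramachandran, *$L^2$ Castelnuovo–de Franchis, the cup product lemma, and filtered ends of Kähler manifolds*, arXiv:0711.1155.

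[NR2] T. Napier, M. Ramachandran, *The Bochner–Hartogs dichotomy for bounded geometry hyperbolic Kähler manifolds*, Ann. Inst. Fourier 66 (2016), 239–270.

[NR3] T. Napier, M. Ramachandran, *A cup product lemma for continuous plurisubharmonic functions*, arXiv:1704.06496.

[S] R. Strichartz, *Analysis of the Laplacian on the complete Riemannian manifold*, J. Funct. Anal. 52 (1983).

[W] X. Wang, *A remark on the Alexandrov–Fenchel inequality*, arXiv:1705.09933.
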